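\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CalE}{\mathcal E}
\newcommand{\CalH}{\mathcal H}
\newcommand{\CalT}{\mathcal T}
\newcommand{\CalV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Nondegeneracy and Stability for Antiperiodic Waves of Fractional Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the nondegeneracy and orbital stability theorems of Claassen and Johnson for real antiperiodic standing waves of the fractional nonlinear Schr\"odinger equation. The spectral theory is derived from a four-point inequality for one explicit kernel on a quarter period. No heat kernels, rearrangements, harmonic extensions or planar topology are used. In the defocusing case, the proof also removes the assumptions that the wave depends smoothly on parameters and that the perturbed solution has zero momentum.
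\end{abstract}

\section{Introduction}

This paper concerns standing waves of the fractional nonlinear Schr\"odinger equation
\begin{equation}\label{E:fnls}
iu_t-\Lambda^\alpha u+\gamma|u|^{2\sigma}u=0,\qquad \Lambda=\sqrt{-\partial_x^2},
\end{equation}
where $1<\alpha\le2$, $\sigma>0$, and $\gamma=-1$ (defocusing) or $\gamma=+1$ (focusing). The function $e^{i\omega t}\phi(x-ct)$ is a solution when
\begin{equation}\label{E:profile}
\Lambda^\alpha\phi+\omega\phi+ic\phi'-\gamma|\phi|^{2\sigma}\phi=0.
\end{equation}
We study real profiles with $c=0$ that are $T$-\emph{antiperiodic}, meaning that $\phi(x+T)=-\phi(x)$. Their stability is governed by the operators
\[
L_+=\Lambda^\alpha+\omega-\gamma(2\sigma+1)|\phi|^{2\sigma},\qquad
L_-=\Lambda^\alpha+\omega-\gamma|\phi|^{2\sigma}.
\]
The wave is \emph{nondegenerate} if the antiperiodic kernels of $L_+$ and $L_-$ are spanned by $\phi'$ and $\phi$, respectively.

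For the defocusing cubic equation with $\alpha=2$, Gallay and Haragus \cite{GH} proved nondegeneracy by ODE methods and deduced stability along the lines of \cite{GSS}. For $\alpha<2$, Frank and Lenzmann \cite{FL} found a replacement for Sturm's theorem on the line. They extend an eigenfunction to a half-plane \cite{CS}, count its nodal domains by Courant's argument, and conclude with the Jordan curve theorem. Periodic versions of this oscillation theory are used in \cite{HJ,BMN}. Claassen and Johnson \cite{CJ} treated antiperiodic waves. Their main results are that a real constrained local minimizer of the defocusing energy is nondegenerate \cite[Proposition 3.1]{CJ} and, under a condition on the momentum, orbitally stable \cite[Theorem 4.1]{CJ}. Besides the extension method, their proof uses a ground state theory based on subordination and the monotonicity of periodized heat kernels, and an ordering of ground states based on rearrangement inequalities on the circle. Other routes to nondegeneracy have recently been found for positive solutions of focusing equations on the line, by convexity \cite{JZZ} and, for a mixed local and nonlocal operator, by Hamiltonian identities \cite{SZZ}. Those results do not cover the waves considered here.

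We prove the two results of \cite{CJ} under weaker hypotheses, as Theorems \ref{T:nondeg} and \ref{T:stab}, using none of these tools. On even antiperiodic functions, the off-diagonal part of $-\Lambda^\alpha$ is an explicit positive kernel $S$ on $(0,T/2)$, and
\begin{equation}\label{E:four}
S(x_1,x_3)S(x_2,x_4)<\min\big\{S(x_1,x_2)S(x_3,x_4),\ S(x_1,x_4)S(x_2,x_3)\big\}
\end{equation}
for $x_1<x_2<x_3<x_4$. Positivity of $S$ gives the ground state theory in a few lines. The main new step is the proof of the oscillation estimate, Lemma \ref{L:osc}. If an element of the kernel changes sign twice, we cut its positive part at a suitable point, and \eqref{E:four} shows that the two pieces span a negative subspace, which the Morse index forbids. The cutting point is supplied by the nonnegativity of the operator on functions of the opposite parity.

The remaining ingredients are known. The formula for $S$ comes from Balakrishnan's representation of fractional powers \cite{Bal}, and \eqref{E:four} is an analogue of the circular minor inequalities for planar networks \cite{CIM}. Fall and Weth \cite{FW} use the positivity of a reflected kernel to treat odd functions, and combine the result with nodal domains of the extension to treat even ones. The orthogonality argument in Lemma \ref{L:pair} is that of \cite{FL,CJ}. The use of constrained minimality in place of smooth dependence on parameters follows Hakkaev and Stefanov \cite{HS}, and the penalized Lyapunov functional in Lemma \ref{L:lyap} is a standard device; see \cite{St}.

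Section \ref{S:min} fixes the setting and the hypothesis on the wave. Sections \ref{S:nondeg} and \ref{S:stab} prove nondegeneracy and stability, and Section \ref{S:foc} obtains the focusing counterparts from the same lemmas. The construction of waves in \cite{CJ} needs a correction (Remark \ref{R:exist}), so in Appendix \ref{A:small} we check that waves satisfying our hypotheses exist.

\section{Constrained Local Minimizers}\label{S:min}

Fix $T>0$. Let $H^s_{\rm a}$ be the Sobolev space of $T$-antiperiodic functions, and put $\ip uv=\Re\int_0^Tu\bar v\,dx$. The symbol $\perp$ refers to this product. The energy space is $X=H^{\alpha/2}_{\rm a}$, a real Hilbert space of complex-valued functions with $\|u\|_X^2=\ip{\Lambda^\alpha u}u+\ip uu$. It embeds compactly in $C[0,T]$. Hence
\[
K(u)=\tfrac12\ip{\Lambda^\alpha u}{u},\quad
P(u)=\frac1{2\sigma+2}\int_0^T|u|^{2\sigma+2}dx,\quad
Q(u)=\tfrac12\ip uu,\quad N(u)=\tfrac12\ip{iu'}u
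\]
are $C^2$ functionals on $X$. The energy $\CalH=K-\gamma P$, the charge $Q$ and the momentum $N$ are conserved quantities of \eqref{E:fnls}.

By a \emph{wave} we mean a real, even solution $\phi\in X$ of \eqref{E:profile} with $c=0$ that is strictly decreasing on $(0,T)$. The equation gives $\phi\in H^\alpha_{\rm a}\subset H^1_{\rm a}$, hence $|\phi|^{2\sigma}\phi\in H^1_{\rm a}$ and $\phi\in H^{\alpha+1}_{\rm a}$. Thus
\begin{equation}\label{E:sym}
L_-\phi=0,\qquad L_+\phi'=0,\qquad L_+=L_--\gamma W,\quad\text{where } W:=2\sigma|\phi|^{2\sigma}.
\end{equation}
Since $\phi(T/2)=0$, both $\phi$ and $W$ are positive and strictly decreasing on $(0,T/2)$. A wave is a critical point of $\CalE=\CalH+\omega Q$, and the Hessian of $\CalE$ at $\phi$ is
\[
B(a+ib)=\ip{L_+a}a+\ip{L_-b}b\qquad(a,b\text{ real}).
\]

In the defocusing case we make the following assumption, which is part of the hypotheses of \cite[Proposition 3.1 and Theorem 4.1]{CJ}.
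\begin{itemize}
\item[(H)] $\gamma=-1$, and the wave $\phi$ is a local minimizer of $\CalH$ on $\Sigma=\{u\in X:Q(u)=Q(\phi),\ N(u)=0\}$.
\end{itemize}
The gradients $\phi$ and $i\phi'$ of the constraints are independent, so near $\phi$ the set $\Sigma$ is a manifold with tangent space $\CalT=\{\phi,i\phi'\}^\perp$. Under (H) we therefore have $B\ge0$ on $\CalT$, and in particular
\begin{equation}\label{E:second}
\ip{L_-b}b\ge0\qquad\text{for all real }b\in X\text{ with }b\perp\phi'.
\end{equation}
This is the only consequence of minimality that we use.

\begin{remark}\label{R:exist}
In \cite[Section 2]{CJ}, waves satisfying (H) are said to arise by minimizing $\CalH$ over $X$ with only $Q$ fixed. That problem has no real minimizer. Indeed, a multiple of $e^{i\pi x/T}$ minimizes both $K$ and $P$, so by Jensen's inequality every minimizer has constant modulus; compare \cite[Proposition 3.6]{GLT} for $\alpha=2$. We therefore assume the properties of $\phi$ listed in \cite{CJ}, and not that construction. Appendix \ref{A:small} produces such waves for small charge. We make no existence claim for large charge.
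\end{remark}

\section{Nondegeneracy in the Defocusing Case}\label{S:nondeg}

In this section all functions are real, operators act on $T$-antiperiodic functions, and $n_-$ denotes the number of negative eigenvalues, counted with multiplicity.

\begin{theorem}[Nondegeneracy and Morse Index]\label{T:nondeg}
Let $1<\alpha\le2$ and $\sigma>0$, and assume {\rm(H)}. Then
\[
\ker L_+=\spn\{\phi'\},\qquad\ker L_-=\spn\{\phi\},\qquad n_-(L_+)=0,\qquad n_-(L_-)=1.
\]
Thus the Hessian of $\CalE$ at $\phi$ has kernel $\spn\{\phi',i\phi\}$ and Morse index one.
\end{theorem}

We first study $L=\Lambda^\alpha+V$ for an arbitrary continuous, even, $T$-periodic potential $V$. This operator is self-adjoint and bounded below, with compact resolvent and domain $H^\alpha_{\rm a}\subset H^1_{\rm a}$. It preserves the two \emph{parity classes} of even and odd functions. Put
\[
\ell=T/2,\qquad I=(0,\ell),\qquad (f,g)=\int_Ifg\,dx.
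\]
Restriction to $I$ identifies the even functions in $H^1_{\rm a}$ with $D=\{f\in H^1(I):f(\ell)=0\}$, and the odd ones with $\{f\in H^1(I):f(0)=0\}$. Within a class, $\ip fg=2(f,g)$. The reflection $x\mapsto\ell-x$ exchanges the two classes and replaces $V$ by another potential of the same kind. It therefore suffices to prove Lemmas \ref{L:ground} and \ref{L:osc} below for even eigenfunctions.

When $\alpha=2$, both lemmas follow from Sturm's theorem on $I$: in each class the eigenvalues are simple, and the $k$th eigenfunction has exactly $k-1$ zeros in $I$, all simple. In Sections \ref{S:PF} and \ref{S:osc} we may thus assume $\alpha<2$.

\subsection{The Kernel and the Ground States}\label{S:PF}

Let $q$ and $\tilde q$ be the bilinear forms $(Lf,g)$ on the even and odd classes. By scaling, there is $\kappa>0$ such that
\[
|\xi|^\alpha=\kappa\int_0^\infty\Big(1-\frac{t^2}{t^2+\xi^2}\Big)t^{\alpha-1}dt\qquad(\xi\in\R).
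\]
Expanding in Fourier series, we obtain
\begin{equation}\label{E:form}
q(f,g)=\kappa\int_0^\infty\big[(f,g)-t^2(G_tf,g)\big]t^{\alpha-1}dt+(Vf,g),
\end{equation}
where $G_t=(t^2-\partial_x^2)^{-1}$ on $I$ with a Neumann condition at $0$ and a Dirichlet condition at $\ell$. The same formula holds for $\tilde q$ with the resolvent $\tilde G_t$ in which the two conditions are exchanged. For $x\le y$, the Green functions are
\[
G_t(x,y)=\frac{\cosh(tx)\sinh(t(\ell-y))}{t\cosh(t\ell)},\qquad
\tilde G_t(x,y)=\frac{\sinh(tx)\cosh(t(\ell-y))}{t\cosh(t\ell)}.
\]
For $0\le x<y<\ell$ define
\begin{equation}\label{E:S}
S(x,y)=S(y,x)=\kappa\int_0^\infty G_t(x,y)\,t^{\alpha+1}dt,
\end{equation}
and write $Sf(x)=\int_IS(x,y)f(y)\,dy$ for $f\ge0$. Since $0<tG_t(x,y)\le e^{-t|x-y|}$, the kernel $S$ is positive, and it is bounded on each set $\{|x-y|\ge\delta\}$ with $\delta>0$.

\begin{lemma}[Properties of $S$]\label{L:S}
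\leavevmode
\begin{itemize}
\item[(i)] If $f,g\in D$ are nonnegative and $fg=0$, then $q(f,g)=-(Sf,g)$.
\item[(ii)] If $h\in H^1_0(I)$ is nonnegative, then
\[
\tilde q(h,h)\le q(h,h)+\iint_{I\times I}S(0,\max\{x,y\})\,h(x)h(y)\,dx\,dy.
\]
\item[(iii)] $S(x,y)$ strictly decreases when the interval $[x,y]$ is enlarged.
\item[(iv)] Inequality \eqref{E:four} holds for all $x_1<x_2<x_3<x_4$ in $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{E:form} and Tonelli's theorem. So does (ii), because for $x\le y$
\[
G_t(x,y)-\tilde G_t(x,y)=\frac{\sinh(t(\ell-x-y))}{t\cosh(t\ell)}\le G_t(0,y).
\]
Part (iii) holds for each $G_t$, hence for $S$. Writing $S_{jk}=S(x_j,x_k)$, it gives $S_{13}S_{24}<S_{12}S_{34}$. For the other half of (iv), put
\[
d\nu=\kappa G_t(x_1,x_4)t^{\alpha+1}dt,\qquad
F_1(t)=\frac{\cosh(tx_2)}{\cosh(tx_1)},\qquad
F_2(t)=\frac{\sinh(t(\ell-x_3))}{\sinh(t(\ell-x_4))}.
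\]
Both $F_j$ have positive logarithmic derivative, since $s\tanh s$ and $s\coth s$ are strictly increasing for $s>0$. Chebyshev's integral inequality now gives
\[
S_{24}S_{13}=\int F_1\,d\nu\int F_2\,d\nu<\int d\nu\int F_1F_2\,d\nu=S_{14}S_{23}.\qedhere
\]
\end{proof}

We write $u_\pm=\max\{\pm u,0\}$. These functions belong to $D$ whenever $u$ does.

\begin{lemma}[Ground States]\label{L:ground}
In each parity class, the lowest eigenvalue of $L$ is simple and has an eigenfunction that is nonnegative on $I$. Any eigenfunction in the class that is nonnegative on $I$ belongs to this eigenvalue, and vanishes on no subinterval of $I$.
\end{lemma}

\begin{proof}
Adding a constant to $V$, we may assume that the eigenfunction $u$ under discussion satisfies $Lu=0$. If $0$ is the lowest eigenvalue, then
\[
0\le q(u_+,u_+)=q(u_-,u_+)=-(Su_-,u_+),
\]
so $u_+=0$ or $u_-=0$. In particular $\int_Iu\ne0$ for every such $u$, which proves simplicity.

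Now let $u$ be any nonnegative eigenfunction, and let $h\in D$ be nonnegative and nonzero. Then $(u,h)>0$, for otherwise $0=q(u,h)=-(Su,h)<0$. Taking for $h$ the ground state, and then an arbitrary bump function, gives the remaining claims.
\end{proof}

\subsection{An Oscillation Estimate}\label{S:osc}

\begin{lemma}[Oscillation]\label{L:osc}
Suppose that $n_-(L)\le1$ and that $L\ge0$ on one parity class. If $v$ lies in the other class and $Lv=0$, then $v$ changes sign at most once on $I$. That is, for some $x_0\in[0,\ell]$ the function $(x-x_0)v(x)$ is nonnegative on $I$ or nonpositive on $I$.
\end{lemma}

\begin{proof}
We take $v$ even, so that $\tilde q\ge0$, and suppose that the conclusion fails. Replacing $v$ by $-v$ if necessary, $v$ is then negative somewhere between two points of $\Omega=\{x\in I:v(x)>0\}$. Let $J=(\inf\Omega,\sup\Omega)$.

\emph{Step 1: the cutting point.} The function $h=v_-\one_J$ is nonzero. It lies in $H_0^1(I)$, because $v_-$ vanishes at both ends of $J$. From $q(v,h)=0$ and Lemma \ref{L:S}(i),
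\[
q(h,h)=(S(v_--h),h)-(Sv_+,h).
\]
Define
\[
R(y,w)=\begin{cases}S(0,\max\{y,w\}),&w\in J,\\ S(y,w),&w\notin J.\end{cases}
\]
Then $\tilde q(h,h)\ge0$ and Lemma \ref{L:S}(ii) give $(Sv_+,h)\le\iint h(y)R(y,w)v_-(w)\,dw\,dy$, with finite left side. Hence we can fix $y\in J$ such that $v(y)<0$ and
\begin{equation}\label{E:cut}
0<Sv_+(y)\le\int_IR(y,w)v_-(w)\,dw.
\end{equation}

\emph{Step 2: a pointwise bound.} If $x,z\in\Omega$ and $x<y<z$, then for every $w\in I\setminus\{x,y,z\}$
\begin{equation}\label{E:point}
S(x,z)R(y,w)<\min\big\{S(x,y)S(z,w),\ S(z,y)S(x,w)\big\}.
\end{equation}
If $w\notin[x,z]$, this follows from \eqref{E:four}, since $R\le S$ by Lemma \ref{L:S}(iii). If $x<w<z$, then $w\in J$, and it follows from two instances of Lemma \ref{L:S}(iii):
\[
R(y,w)<\min\{S(x,y),S(x,w)\},\qquad S(x,z)<\min\{S(z,w),S(z,y)\}.
\]

\emph{Step 3: two negative directions.} Put $p_1=v_+\one_{(0,y)}$ and $p_2=v_+\one_{(y,\ell)}$. These are nonzero elements of $D$, since $y\in J$ and $v_+$ vanishes near $y$. By Lemma \ref{L:S}(i), the positive numbers $a_j=(Sv_-,p_j)$ and $b=(Sp_1,p_2)$ are finite, and the equations $q(v,p_j)=0$ give
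\begin{equation}\label{E:matrix}
\big(q(p_j,p_k)\big)_{j,k=1,2}=-\begin{pmatrix}a_1-b&b\\ b&a_2-b\end{pmatrix}.
\end{equation}
Integrating \eqref{E:point} against $p_1(x)p_2(z)v_-(w)$ and using \eqref{E:cut}, we find
\[
b\,Sv_+(y)<a_2\,Sp_1(y),\qquad b\,Sv_+(y)<a_1\,Sp_2(y).
\]
Since $Sp_1(y)+Sp_2(y)=Sv_+(y)<\infty$, it follows that $b/a_1+b/a_2<1$. Thus $a_j>b$ and $(a_1-b)(a_2-b)>b^2$. The matrix \eqref{E:matrix} is therefore negative definite, which contradicts $n_-(L)\le1$.
\end{proof}

\subsection{Proof of Nondegeneracy}

We state the last step in a form that serves for both signs of $\gamma$.

\begin{lemma}\label{L:pair}
Let $W$ be as in \eqref{E:sym}. Suppose that $f,g\in H^\alpha_{\rm a}$ are nonzero, of opposite parity and nonnegative on $I$, and that $Lf=0$ and $(L+W)g=0$. Then:
\begin{itemize}
\item[(i)] $L+W\ge0$ and $\ker(L+W)=\spn\{g\}$.
\item[(ii)] If $n_-(L)\le1$ and $\ker L\perp g$, then $n_-(L)=1$ and $\ker L=\spn\{f\}$.
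\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{L:ground}, on the class of $f$ the operator $L$ is nonnegative with kernel $\spn\{f\}$, so $L+W$ is strictly positive there. On the class of $g$, the same lemma shows that $L+W$ is nonnegative with kernel $\spn\{g\}$. This proves (i).

In (ii), $n_-(L)=1$ because $\ip{Lg}g=-\ip{Wg}g<0$. Let $v\in\ker L$ have the parity of $g$, and take $x_0$ from Lemma \ref{L:osc}. Since $v$ is orthogonal to $g$ and to $Wg=-Lg$,
\[
\int_I\big(W(x)-W(x_0)\big)g(x)v(x)\,dx=0.
\]
As $W$ is strictly decreasing on $I$, the integrand has one sign, and so $gv=0$ on $I$. By Lemma \ref{L:ground}, $g$ vanishes on no subinterval. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nondeg}]
We apply Lemma \ref{L:pair} with $L=L_-$, $L+W=L_+$, $f=\phi$ and $g=-\phi'$. By \eqref{E:second}, $n_-(L_-)\le1$. If some $v\in\ker L_-$ were not orthogonal to $\phi'$, we could choose $s\in\R$ so that $b=\phi'+sv\perp\phi'$. Then
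\[
\ip{L_-b}b=\ip{L_-\phi'}{\phi'}=-\ip{W\phi'}{\phi'}<0,
\]
contrary to \eqref{E:second}. Thus $\ker L_-\perp\phi'$, and the lemma gives all the assertions.
\end{proof}

\section{Stability of Constrained Minimizers}\label{S:stab}

As in \cite[Section 4]{CJ}, we take the local Cauchy theory as given: solutions of \eqref{E:fnls} with data in $X$ are continuous in $X$, conserve $\CalH$, $Q$ and $N$, and can be continued as long as they remain bounded in $X$. The distance to the orbit of $\phi$ is
\[
\rho(u)=\inf_{\beta,\zeta\in\R}\|u-e^{i\beta}\phi(\cdot-\zeta)\|_X.
\]
Under (H), Theorem \ref{T:nondeg} shows that $L_-\chi=\phi'$ has a unique odd solution $\chi$. Put $d=\ip\chi{\phi'}$.

\begin{theorem}[Orbital Stability]\label{T:stab}
Let $1<\alpha\le2$ and $\sigma>0$, and assume {\rm(H)} and $d\ne0$. There are $\varepsilon,C>0$ such that, if $\|v\|_X\le\varepsilon$, then the solution of \eqref{E:fnls} with $u(0)=\phi+v$ exists for all $t\ge0$ and
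\[
\sup_{t\ge0}\rho(u(t))\le C\|v\|_X.
\]
Moreover, if $c\mapsto(\phi_c,\omega_c)\in X\times\R$ is a $C^1$ curve of solutions of \eqref{E:profile} with $\phi_0=\phi$, then the condition $d\ne0$ is equivalent to $\partial_cN(\phi_c)|_{c=0}\ne0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{CJ}, which also assumes smooth dependence on $c$ and on the charge, and that $N(\phi+v)=0$. The momentum condition is written there as $\partial_cN<0$, although only $\partial_cN\neq0$ is used \cite[Remark 4.3]{CJ}. We show below that $\partial_cN=-d$, and under (H) this number is in fact nonnegative. Indeed, if $d>0$, then $b=\phi'-d^{-1}\ip{\phi'}{\phi'}\chi$ is orthogonal to $\phi'$ and has $\ip{L_-b}b=-\ip{W\phi'}{\phi'}-d^{-1}\ip{\phi'}{\phi'}^2<0$.
\end{remark}

Let $Z=\spn\{\phi',i\phi\}$ be the tangent space to the orbit. The next lemma holds for either sign of $\gamma$.

\begin{lemma}[Coercivity]\label{L:lyap}
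Let $\phi$ be a wave such that
\begin{equation}\label{E:pos}
B(h)>0\qquad\text{for all }h\in\CalT\setminus Z.
\end{equation}
Then there are $M,\delta>0$ and $C\ge1$ such that the conserved quantity
\[
\CalV(u)=\CalE(u)-\CalE(\phi)+\tfrac M2\big[(Q(u)-Q(\phi))^2+N(u)^2\big]
\]
satisfies $C^{-1}\rho(u)^2\le\CalV(u)\le C\rho(u)^2$ whenever $\rho(u)\le\delta$. Consequently, $\phi$ is stable in the sense of Theorem \ref{T:stab}.
\end{lemma}

\begin{proof}
The functional $\CalV$ and its derivative vanish at $\phi$, and its Hessian there is
\[
B_M(h)=B(h)+M\big[\ip\phi h^2+\ip{i\phi'}h^2\big].
\]
Let $Y$ be the orthogonal complement of $Z$ for the inner product of $X$. We claim that $B_M(h)\ge M^{-1}\|h\|_X^2$ on $Y$ for some $M>0$. Otherwise there are $h_n\in Y$ with $\|h_n\|_X=1$ and $B_n(h_n)<1/n$. A subsequence converges to some $h\in Y$, weakly in $X$ and strongly in $L^2$. The form $B-\|\cdot\|_X^2$ is continuous on $L^2$, so $h\in\CalT$ and $B(h)\le0$. By \eqref{E:pos}, $h\in Y\cap Z=\{0\}$. But then $B(h_n)\to1$, a contradiction.

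The orbit of $\phi$ is compact, and $\CalV$ and $\rho$ are invariant under translations and phase rotations. We may therefore assume that $u=\phi+h$ with $\|h\|_X=\rho(u)$. Minimality of this distance gives $h\in Y$, and the bounds on $\CalV$ follow from $\CalV(\phi+h)=\frac12B_M(h)+o(\|h\|_X^2)$.

Finally, let $\|v\|_X\le\delta/(2C)$. As long as $\rho(u(t))\le\delta$, we have
\[
\rho(u(t))^2\le C\CalV(u(t))=C\CalV(\phi+v)\le C^2\|v\|_X^2\le\delta^2/4.
\]
By continuity this bound holds for the whole life of the solution, which is therefore bounded and global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}]
We verify \eqref{E:pos}. If $h=a+ib\in\CalT$, then $b\perp\phi'$, so both terms of $B(h)$ are nonnegative by Theorem \ref{T:nondeg} and \eqref{E:second}. Suppose that both vanish. Then $a\in\spn\{\phi'\}$. Also, $b$ minimizes the form of $L_-$ on $\{\phi'\}^\perp$, so $L_-b=\lambda\phi'$ for some $\lambda\in\R$. Thus $b-\lambda\chi\in\spn\{\phi\}$ and $0=\ip b{\phi'}=\lambda d$. Hence $\lambda=0$ and $h\in Z$.

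For the last assertion, differentiate \eqref{E:profile} at $c=0$ and take imaginary parts. This gives $L_-\Im\partial_c\phi_c=-\phi'$, so $\Im\partial_c\phi_c+\chi\in\spn\{\phi\}$ and $\partial_cN(\phi_c)=\ip{\phi'}{\Im\partial_c\phi_c}=-d$.
\end{proof}

\section{The Focusing Case}\label{S:foc}

Exchanging the roles of $\phi$ and $-\phi'$ gives \cite[Proposition 5.3 and Theorem 5.6]{CJ}.

\begin{theorem}\label{T:foc}
Let $\gamma=+1$, $1<\alpha\le2$ and $\sigma>0$. Let the wave $\phi$ be a local minimizer of $K+\omega Q$ on $\{P=P(\phi)\}$, and suppose that it lies on a $C^1$ curve in $X$ of real solutions of \eqref{E:profile} with $c=0$, parametrized by $\omega$. Then
\[
\ker L_+=\spn\{\phi'\},\qquad\ker L_-=\spn\{\phi\},\qquad n_-(L_+)=1,\qquad n_-(L_-)=0.
\]
If also $\partial_\omega Q(\phi)>0$, then $\phi$ is stable in the sense of Theorem \ref{T:stab}.
\end{theorem}

\begin{proof}
Minimality under one constraint gives $n_-(L_+)\le1$. The function $\eta=\partial_\omega\phi$ satisfies $L_+\eta=-\phi$, so $\ker L_+\perp\phi$. Lemma \ref{L:pair} with $L=L_+$, $L+W=L_-$, $f=-\phi'$ and $g=\phi$ proves the first assertion.

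Now suppose that $\ip{L_+\eta}\eta=-\partial_\omega Q<0$. Every real $a\perp\phi$ satisfies $\ip{L_+\eta}a=0$, so $n_-(L_+)=1$ forces $\ip{L_+a}a\ge0$. In case of equality, $L_+a=\lambda\phi$ for some $\lambda\in\R$, and pairing with $\eta$ gives $\lambda\,\partial_\omega Q=0$, so $a\in\spn\{\phi'\}$. Since $L_-\ge0$ with kernel $\spn\{\phi\}$, condition \eqref{E:pos} holds and Lemma \ref{L:lyap} applies.
\end{proof}

\appendix
\section{Existence for Small Charge}\label{A:small}

This appendix is not used in the proofs above.

\begin{proposition}
Let $\gamma=-1$, $1<\alpha\le2$ and $\sigma,T>0$. For every sufficiently small $\mu>0$ there is a wave with $Q(\phi)=\mu$ that satisfies {\rm(H)} and $d\ne0$.
\end{proposition}

\begin{proof}
Let $\phi$ minimize $\CalH$ among the \emph{real, even} functions in $X$ with $Q=\mu$. A minimizer exists by the compact embedding into $C[0,T]$, and it solves \eqref{E:profile} with $c=0$ for some $\omega$. In either parity class, the first two eigenvalues of $\Lambda^\alpha$ are $\lambda_1=(\pi/T)^\alpha$ and $\lambda_2=(3\pi/T)^\alpha$. Comparison with a multiple of $\cos(\pi x/T)$ gives
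\[
\lambda_1\mu\le K(\phi)\le K(\phi)+P(\phi)\le\lambda_1\mu+O(\mu^{\sigma+1}).
\]
Pairing the equation with $\phi$ gives $K(\phi)+\omega\mu+(\sigma+1)P(\phi)=0$. Hence $\|\phi\|_{L^\infty}\to0$ and $\omega\to-\lambda_1$ as $\mu\to0$. The second odd eigenvalue of $L_+$ therefore tends to $\lambda_2-\lambda_1$, and it exceeds $\|W\|_{L^\infty}$ for small $\mu$.

It follows that $\phi'$ is the odd ground state of $L_+$. By Lemma \ref{L:ground}, after a change of sign if necessary, $\phi$ is strictly decreasing on $I$, hence on $(0,T)$, and so it is a wave. It also follows that $L_-=L_+-W$ is strictly positive on the odd functions orthogonal to $\phi'$. In addition, $L_-\ge0$ on even functions with kernel $\spn\{\phi\}$ by Lemma \ref{L:ground}, and $L_+\ge0$ with kernel $\spn\{\phi'\}$ by Lemma \ref{L:pair}(i). Thus \eqref{E:pos} holds. Since $\CalV=\CalH-\CalH(\phi)$ on $\Sigma$, Lemma \ref{L:lyap} gives (H). Finally, if $d=0$, then $i\chi\in\CalT\setminus Z$ and $B(i\chi)=d=0$, contrary to \eqref{E:pos}.
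\end{proof}

\end{document}
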